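\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of eigenvalue stability]{A short proof of stability for the lowest eigenvalue of a Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlen, Frank and Lieb proved that, for potentials of given $L^p$ norm, the lowest eigenvalue of a Schr\"odinger operator exceeds its minimum by at least a multiple of the squared distance to the optimal potentials. Their proof rests on Kwong's uniqueness and non-degeneracy theorems and on the method of moving planes. We give a short proof that needs none of these. Its main step is the observation that the set where one optimizer of the Gagliardo--Nirenberg--Sobolev inequality exceeds another is connected. Radial symmetry and uniqueness of the optimizer each follow from this in one paragraph.
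\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

A stability estimate for a sharp inequality says how close a near-optimizer must be to a true one. When the optimizers are not given by a formula, most of the work lies in showing that they are unique and non-degenerate. The purpose of this paper is to show that, for the lowest eigenvalue $\lambda(V)$ of $-\Delta+V$ in $L^2(\R^d)$, this work can be done quickly and by elementary means.

The inequality in question is
$$
|\lambda(V)|\leq \mathcal C_{\gamma,d}\left(\int_{\R^d}V_-^{\gamma+d/2}\,dx\right)^{1/\gamma},
\qquad V_-=\max\{-V,0\}\,.
$$
It goes back to Keller \cite{Ke} for $d=1$ and to Lieb and Thirring \cite{LT} in general. Carlen, Frank and Lieb \cite{CFL} showed that the optimal potential is unique up to symmetries, and that the deficit in the inequality controls the square of the distance to the optimal potentials. They combined a remainder term in H\"older's inequality with one in a Gagliardo--Nirenberg--Sobolev (GNS) inequality, and obtained the latter by the compactness method of Bianchi and Egnell \cite{BE}. We keep this plan. Carlen \cite{Ca} later put such transfers of stability into a general duality framework, and Leng \cite{Le} recently derived a version for the $L^1$ distance of densities, taking the GNS estimate of \cite{CFL} as given.

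The depth of the proof in \cite{CFL} lies in three results that it quotes about positive solutions of $-\Delta u+u=u^{q-1}$. Such solutions are radial, by the method of moving planes \cite{GNN}. They are unique, and they are non-degenerate, by the work of Kwong \cite{K}, which followed \cite{C,MS}. Non-degeneracy has a short proof, due to Chang, Gustafson, Nakanishi and Tsai \cite{CGNT}; see also \cite{W}. Uniqueness has remained the long part. It has been proved by classifying the trajectories of a shooting problem \cite{K,M,LR}, by generalized Pohozaev identities \cite{SW} and, for related equations, by combining non-degeneracy with a global continuation \cite{FL,GP} or a minimax argument \cite{XZZ}.

The eigenvalue problem, however, involves only those solutions that \emph{minimize} the GNS quotient, and two minimizers $u$ and $v$ can be compared directly. By convexity of $t^{q-1}$, every component of $\{u>v\}$ carries a negative direction of the linearization at $u$. A minimizer has only one such direction, so $\{u>v\}$ is connected (Lemma \ref{connected}). If $v$ is a reflection of $u$, this gives radial symmetry. If $u$ and $v$ are distinct and radial, it says that they cross only once, which is impossible because they have the same $L^2$ norm and the same $L^q$ norm. We have not found this uniqueness proof in the literature. It does not recover Kwong's theorem for arbitrary positive solutions, which we do not need.

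The passage from functions to potentials is also shorter than in \cite{CFL}. We normalize in $L^q$ rather than in $L^2$ and measure everything in the Hellinger distance. One estimate then covers both ranges of exponents, and the uniform convexity of $L^p$ is not needed. From outside we use only textbook facts: the Sobolev and Rellich theorems, elliptic regularity and decay, and the strong maximum principle.

Several of the ideas are borrowed. Cutting a function into its nodal pieces is Courant's device. Convexity of the nonlinearity and Morse index one were used to prove symmetry by Pacella \cite{P}, and the use of a maximum point to orient reflections is familiar from polarization arguments such as \cite{BWW}. The last step of our uniqueness proof is a nonlinear version of the argument of \cite{CGNT}, whose linear form we reproduce in Section \ref{sec:rem}. Other sources are named where they are used.

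%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main result and plan of the proof}

\subsection{Statement of the result}

Throughout, $\gamma>1/2$ if $d=1$ and $\gamma>0$ if $d\geq2$. We define $p$ and $q$ by
$$
p=\gamma+\frac d2\,,\qquad \frac1p+\frac2q=1\,.
$$
Then $2<q<\infty$, and $q<2d/(d-2)$ if $d\geq3$. Functions are real-valued, integrals are over $\R^d$ unless otherwise indicated, and for $d=1$ `radial' means `even'. For $V\in L^p(\R^d)$ let
$$
\lambda(V)=\inf\left\{\int\left(|\nabla\psi|^2+V\psi^2\right)dx:\ \psi\in H^1(\R^d)\,,\ \|\psi\|_2=1\right\}.
$$
The trial functions $t^{d/2}\psi(tx)$ with $t\to0$ show that $\lambda(V)\leq0$. Put
$$
\mathcal C_{\gamma,d}=\sup\left\{\frac{|\lambda(V)|}{\left(\int V_-^p\,dx\right)^{1/\gamma}}:\ V\in L^p(\R^d)\,,\ V_-\not\equiv0\right\},
$$
and let $\mathcal M$ be the set of potentials that attain the supremum.

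\begin{theorem}[The optimal potentials]\label{unique}
The constant $\mathcal C_{\gamma,d}$ is finite, and there is a negative function $\mathcal V$ such that
$\mathcal M=\{b^2\mathcal V(b(\cdot-a)):\ b>0\,,\ a\in\R^d\}$.
\end{theorem}

\begin{theorem}[Stability]\label{main}
There is a $c_{\gamma,d}>0$ such that, for all $V\in L^p(\R^d)$ with $V_-\not\equiv0$ and all $1\leq s\leq2$,
\begin{equation}\label{eq:main}
\frac{|\lambda(V)|}{\left(\int V_-^p\,dx\right)^{1/\gamma}}\leq\mathcal C_{\gamma,d}
\left(1-c_{\gamma,d}\inf_{W}\frac{\big\|V_-^{p/s}-W_-^{p/s}\big\|_s^2}{\big\|V_-^{p/s}\big\|_s^2}\right),
\end{equation}
where the infimum is over all $W\in\mathcal M$ with $\|W_-\|_p=\|V_-\|_p$.
\end{theorem}

\begin{remark}
This contains both parts of the main theorem of \cite{CFL}, which is Theorem 2.2 there.
\begin{enumerate}
\item[(i)] If $p\leq2$, take $s=p$. The distance is then $\|V_--W_-\|_p$.
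\item[(ii)] If $p\geq2$, take $s=q/2$. The distance is then $\|V_-^{2/(q-2)}-W_-^{2/(q-2)}\|_{q/2}$.
\end{enumerate}
The restriction on $\|W_-\|_p$ is the refinement noted in \cite[Remark 2.3]{CFL}, and the case $s=1$ is the estimate of \cite{Le}. As in those papers, $c_{\gamma,d}$ comes from a compactness argument and is not explicit.
\end{remark}

\subsection{The two ingredients}

We write
$$
\langle f,g\rangle=\int(\nabla f\cdot\nabla g+fg)\,dx\,,\qquad \|f\|^2=\langle f,f\rangle\,,
$$
and the symbol $\perp$ always refers to this inner product. We use the GNS inequality in the form $\|\psi\|^2\geq S\|\psi\|_q^2$, where
$$
S=\inf\left\{\|\psi\|^2:\ \psi\in H^1(\R^d)\,,\ \|\psi\|_q=1\right\}
$$
is positive by the Sobolev embedding theorem. Its non-negative optimizers form the set
$$
\mathcal G=\left\{u\in H^1(\R^d):\ u\geq0\,,\ \|u\|_q=1\,,\ \|u\|^2=S\right\}.
$$
In Section \ref{sec:opt} we show that $\mathcal G$ consists of the translates $Q_a=Q(\cdot-a)$ of a single positive function $Q$. The first ingredient, proved in Section \ref{sec:rem}, is the corresponding stability bound.

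\begin{theorem}[Stability for the GNS inequality]\label{gns}
There is a $\kappa>0$ such that all $0\leq\psi\in H^1(\R^d)$ with $\|\psi\|_q=1$ satisfy
$$
\|\psi\|^2\geq S+\kappa\inf_{a\in\R^d}\|\psi-Q_a\|^2\,.
$$
\end{theorem}

The second ingredient, proved in Section \ref{sec:holder}, concerns the distances
$$
D_s(\rho,\sigma)=\big\|\rho^{1/s}-\sigma^{1/s}\big\|_s
$$
between probability densities. Note that the Hellinger distance $D_2$ is at most $\sqrt2$.

\begin{lemma}\label{holder}
Let $\rho,\sigma$ be probability densities and $\theta=\min\{1/p,2/q\}$. Then
\begin{align}
\int\rho^{1/p}\sigma^{2/q}\,dx&\leq1-\theta\,D_2(\rho,\sigma)^2\,,\label{eq:holder}\\
s\,D_s(\rho,\sigma)&\leq t\,D_t(\rho,\sigma)\qquad\text{for }1\leq s\leq t<\infty\,.\label{eq:mazur}
\end{align}
\end{lemma}

\subsection{Proof of Theorems \ref{unique} and \ref{main}}

Replacing $V$ by $b^2V(b\,\cdot)$ multiplies both $\lambda(V)$ and $(\int V_-^p\,dx)^{1/\gamma}$ by $b^2$, and it changes neither side of \eqref{eq:main}. We may therefore assume that $\|V_-\|_p=S$. Put
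$$
\rho=(V_-/S)^p\,,\qquad \delta=\inf_aD_2(\rho,Q_a^q)\,.
$$
Given $\psi\in H^1(\R^d)$ with $\|\psi\|_q=1$, let
$$
\xi=D_2(\rho,|\psi|^q)\,,\qquad \eta=\inf_aD_2(|\psi|^q,Q_a^q)\,,
$$
so that $\delta\leq\xi+\eta$. By \eqref{eq:mazur} and the definition of $S$,
$$
\eta\leq\frac q2\inf_a\big\||\psi|-Q_a\big\|_q\leq\frac q{2\sqrt S}\inf_a\big\||\psi|-Q_a\big\|\,.
$$
Let $\epsilon=\min\{\theta,4\kappa/q^2\}\leq1/2$. Theorem \ref{gns}, applied to $|\psi|$, gives $\|\psi\|^2\geq S(1+\epsilon\eta^2)$, and \eqref{eq:holder} gives $\int V_-\psi^2\,dx\leq S(1-\epsilon\xi^2)$. Since $\epsilon\eta^2\leq1$,
$$
\frac{\int V_-\psi^2\,dx}{\|\psi\|^2}\leq\frac{1-\epsilon\xi^2}{1+\epsilon\eta^2}
\leq1-\frac\epsilon2(\xi^2+\eta^2)\leq1-\frac\epsilon4\delta^2\,.
$$
By homogeneity, $\int V_-\psi^2\,dx\leq\|\nabla\psi\|_2^2+(1-\epsilon\delta^2/4)\|\psi\|_2^2$ for all $\psi\in H^1(\R^d)$. Hence
\begin{equation}\label{eq:key}
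|\lambda(V)|\leq1-\frac\epsilon4\delta^2\,.
\end{equation}

The potential $\mathcal V=-SQ^{q-2}$ has $\|\mathcal V\|_p=S$, and the trial function $Q/\|Q\|_2$ shows that $\lambda(\mathcal V)\leq-1$. So $\mathcal C_{\gamma,d}=S^{-p/\gamma}$, and $\mathcal M$ contains all the potentials $b^2\mathcal V(b(\cdot-a))$. For $W=\mathcal V(\cdot-a)$ the quotient on the right side of \eqref{eq:main} equals $D_s(\rho,Q_a^q)^2$, which is at most $4D_2(\rho,Q_a^q)^2$ by \eqref{eq:mazur}. Thus \eqref{eq:key} proves Theorem \ref{main} with $c_{\gamma,d}=\epsilon/16$.

Finally, if $V\in\mathcal M$, then $\delta=0$ by \eqref{eq:key}. As $D_2(\rho,Q_a^q)$ is continuous in $a$ and tends to $\sqrt2$ at infinity, we have $V_-=SQ_a^{q-2}$ for some $a$. This function is positive everywhere, so $V=\mathcal V(\cdot-a)$. This proves Theorem \ref{unique}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

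\section{Remainder in H\"older's inequality and comparison of distances}\label{sec:holder}

Both parts of Lemma \ref{holder} are known. Inequality \eqref{eq:holder} is due to Aldaz \cite{Al}; see also \cite{KM} for its pointwise form. Inequality \eqref{eq:mazur} is the Lipschitz continuity of the Mazur map \cite{Maz}.

\begin{proof}[Proof of Lemma \ref{holder}]
Since $\theta\leq1/2$, the arithmetic-geometric mean inequality gives, for $a,b\geq0$,
$$
a^\theta b^{1-\theta}\leq2\theta\sqrt{ab}+(1-2\theta)b=\theta a+(1-\theta)b-\theta\big(\sqrt a-\sqrt b\big)^2\,.
$$
Take $(a,b)=(\rho,\sigma)$ if $\theta=1/p$ and $(a,b)=(\sigma,\rho)$ otherwise. Integration yields \eqref{eq:holder}.

For $0\leq r\leq1$ let $f_r=r\rho^{1/t}+(1-r)\sigma^{1/t}$, so that $\|f_r\|_t\leq1$. Then
$$
\rho^{1/s}-\sigma^{1/s}=\frac ts\int_0^1f_r^{t/s-1}\big(\rho^{1/t}-\sigma^{1/t}\big)\,dr\,.
$$
By H\"older's inequality the integrand has $L^s$ norm at most $D_t(\rho,\sigma)$, which gives \eqref{eq:mazur}.
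\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Optimizers of the GNS inequality}\label{sec:opt}

This section contains the new part of the argument, namely a direct proof of the following theorem.

\begin{theorem}\label{opt}
There is a positive, radial, non-increasing function $Q$ such that $\mathcal G=\{Q_a:\ a\in\R^d\}$.
\end{theorem}

\subsection{Existence of an optimizer}

The compactness statement that we need is classical \cite{Li,Lio}. We include a quick proof.

\begin{lemma}\label{compact}
Let $\psi_n\geq0$, $\|\psi_n\|_q=1$ and $\|\psi_n\|^2\to S$. Then, after translations, a subsequence converges in $H^1$ to an element of $\mathcal G$. Every $u\in\mathcal G$ is a weak solution of
\begin{equation}\label{eq:el}
-\Delta u+u=Su^{q-1}\,.
\end{equation}
\end{lemma}

\begin{proof}
Tile $\R^d$ by unit cubes $K$. The Sobolev inequality on each cube gives
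$$
1=\sum_K\|\psi_n\|_{L^q(K)}^q\leq C\|\psi_n\|^2\sup_K\|\psi_n\|_{L^q(K)}^{q-2}\,.
$$
So, after translations, the $L^q$ norm of $\psi_n$ on a fixed cube stays away from zero. By Rellich's theorem a subsequence converges, weakly in $H^1$ and strongly in $L^q_{\rm loc}$, to some $u\geq0$ with $u\not\equiv0$.

The forms $A_n(f,g)=\langle f,g\rangle-S\int\psi_n^{q-2}fg\,dx$ satisfy $0\leq A_n(f,f)\leq\|f\|^2$, by H\"older's inequality and the definition of $S$. Since $A_n(\psi_n,\psi_n)\to0$, the Cauchy--Schwarz inequality gives $A_n(\psi_n,\phi)\to0$ for all $\phi\in C_c^\infty$. Thus $u$ solves \eqref{eq:el}. The same reasoning with a constant sequence applies to any element of $\mathcal G$.

Testing \eqref{eq:el} with $u$ gives $S\|u\|_q^q=\|u\|^2\geq S\|u\|_q^2$. Hence $\|u\|_q\geq1$ and $\|u\|^2\geq S=\lim\|\psi_n\|^2$. The convergence is therefore strong, and $u\in\mathcal G$.
\end{proof}

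By standard elliptic theory \cite[Theorem 8.1.1]{Caz}, an $H^1$ solution $u\geq0$ of \eqref{eq:el} lies in $C^2\cap H^2$, and $u$ and $\nabla u$ decay exponentially. We use the strong maximum principle in this form: if a $C^2$ function satisfies $w\geq0$ and $(-\Delta+1)w\geq0$ on a connected open set, then $w\equiv0$ or $w>0$ there. In particular, every $u\in\mathcal G$ is positive, and hence smooth.

\subsection{Comparison of two optimizers}

For $u\in\mathcal G$ let
$$
B_u(f,g)=\langle f,g\rangle-(q-1)S\int u^{q-2}fg\,dx\,,\qquad B_u[f]=B_u(f,f)\,.
$$
Since $q>2$, the functional $\int|\psi|^q\,dx$ is $C^2$ on $H^1$. If $\|u+h\|_q=1$, Taylor's formula and \eqref{eq:el} give
$$
0=\frac{2S}q\int\left(|u+h|^q-u^q\right)dx=2\langle u,h\rangle+(q-1)S\int u^{q-2}h^2\,dx+o(\|h\|^2)
$$
as $\|h\|\to0$. Subtracting this from $\|u+h\|^2-S=2\langle u,h\rangle+\|h\|^2$, we get
\begin{equation}\label{eq:taylor}
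\|u+h\|^2-S=B_u[h]+o(\|h\|^2)\qquad\text{if }\|u+h\|_q=1\,.
\end{equation}
If $f\perp u$, then $\int u^{q-1}f\,dx=0$, so $(u+tf)/\|u+tf\|_q=u+tf+O(t^2)$. As the left side of \eqref{eq:taylor} is non-negative, it follows that
\begin{equation}\label{eq:second}
B_u[f]\geq0\qquad\text{for all }f\perp u\,.
\end{equation}

We shall apply \eqref{eq:second} to functions cut along their zero sets. If $w\in C^1\cap H^1$ vanishes on the boundary of an open set $\Omega$, then $\one_\Omega w$ is locally Lipschitz with gradient $\one_\Omega\nabla w$ almost everywhere, so it belongs to $H^1$.

\begin{lemma}[Connectedness]\label{connected}
If $u,v\in\mathcal G$, then the set $\{u>v\}$ is connected or empty.
\end{lemma}

\begin{proof}
Let $\Omega$ be a component of $\{u>v\}$ and $f=\one_\Omega(u-v)$. Test the difference of the equations for $u$ and $v$ with $f$. By strict convexity of $t^{q-1}$,
$$
\|f\|^2=S\int_\Omega\left(u^{q-1}-v^{q-1}\right)f\,dx<(q-1)S\int_\Omega u^{q-2}f^2\,dx\,,
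$$
that is, $B_u[f]<0$. Two components would give two such functions $f_1,f_2$, with $B_u(f_1,f_2)=0$. Then $B_u$ would be negative definite on their span. But this span contains a non-zero function orthogonal to $u$, contrary to \eqref{eq:second}.
\end{proof}

\subsection{Symmetry and uniqueness of the optimizer}

\begin{proof}[Proof of Theorem \ref{opt}]
The set $\mathcal G$ is non-empty by Lemma \ref{compact}, and it is invariant under translations and reflections.

\emph{Step 1. Symmetry.} Translate $u\in\mathcal G$ so that it attains its maximum at the origin. Suppose that $u(x)<u(y)$ for some points with $|x|<|y|$. Let $\tau$ be the reflection that exchanges $x$ and $y$, and let $H$ be the open half-space of points closer to $x$ than to $y$. Then $0\in H$. The set $\{u\circ\tau>u\}$ contains $x$ and misses $\partial H$, so by Lemma \ref{connected} it lies in $H$. Thus $w=u\circ\tau-u$ is non-positive outside $H$ and, being odd under $\tau$, non-negative in $H$. By \eqref{eq:el}, also $(-\Delta+1)w\geq0$ in $H$. Since $w(x)>0$, the maximum principle gives $w(0)>0$, although $u$ is maximal at $0$. This contradiction shows that $u(x)\geq u(y)$ whenever $|x|<|y|$. By continuity, $u$ is radial and non-increasing.

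\emph{Step 2. All $u\in\mathcal G$ have the same $L^2$ norm.} The function $t^{d/q}u(t\,\cdot)$ has $L^q$ norm one, and its squared $H^1$ norm is $t^{-d/p}\left(t^2\|\nabla u\|_2^2+\|u\|_2^2\right)$. This is minimal at $t=1$. Hence $2\|\nabla u\|_2^2=dS/p$, and so $\|u\|_2^2=\gamma S/p$.

\emph{Step 3. Uniqueness.} Suppose that $u,v\in\mathcal G$ are distinct, radial and non-increasing. Since $\|u\|_q=\|v\|_q$, both $\{u>v\}$ and $\{v>u\}$ are non-empty. By Lemma \ref{connected}, the corresponding sets of radii are two disjoint intervals. After exchanging $u$ and $v$ if necessary, we find $r_0>0$ such that, with $m=u(r_0)=v(r_0)$,
$$
u\geq v\geq m\quad\text{for }|x|\leq r_0\,,\qquad u\leq v\leq m\quad\text{for }|x|\geq r_0\,.
$$
It follows that the function
$$
\frac{u^q-v^q}q-m^{q-2}\,\frac{u^2-v^2}2=\int_v^ut\left(t^{q-2}-m^{q-2}\right)dt
$$
is positive wherever $u\neq v$, and zero elsewhere. But its integral over $\R^d$ vanishes, by Step 2 and $\|u\|_q=\|v\|_q$. This contradiction completes the proof.
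\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Remainder in the GNS inequality}\label{sec:rem}

\subsection{Non-degeneracy of the optimizer}

Let $B=B_Q$. This is the form of the self-adjoint operator $L=-\Delta+1-(q-1)SQ^{q-2}$ with domain $H^2(\R^d)$. Differentiating \eqref{eq:el}, we find
\begin{equation}\label{eq:modes}
L\,\partial_jQ=0\,,\qquad L(x\cdot\nabla Q)=-2\Delta Q=2SQ^{q-1}-2Q\,.
\end{equation}
The functions $\partial_jQ$ and $x\cdot\nabla Q$ lie in $L^2$ by exponential decay, and hence in $H^2$ by \eqref{eq:modes}.

The proof of the next lemma runs parallel to that of Theorem \ref{opt}: first reflections, then a single crossing. Its radial part is the argument of \cite{CGNT}, with the oscillation theorem proved on the spot.

\begin{lemma}\label{nondeg}
If $h\in H^1(\R^d)$ satisfies $h\perp Q,\partial_1Q,\ldots,\partial_dQ$ and $B[h]\leq0$, then $h=0$.
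\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq:kernel}
\text{if $k\perp Q$ and $B[k]\leq0$, then $Lk=0$ and $k\in C^2\cap H^2$.}
\end{equation}
Indeed, \eqref{eq:second} and the Cauchy--Schwarz inequality give $B(k,f)=0$ for all $f\perp Q$, while $B(k,Q)=(2-q)\langle k,Q\rangle=0$ by \eqref{eq:el}. So $Lk=0$ weakly, and elliptic regularity applies. In particular, $Lh=0$.

\emph{Step 1. $h$ is radial.} Let $e$ be a unit vector, $\tau$ the reflection in $\{x\cdot e=0\}$, $H=\{x\cdot e>0\}$ and $w=h-h\circ\tau$. Then $Lw=0$, and $w$ vanishes on $\partial H$. So $k=\operatorname{sgn}(x\cdot e)\,|w|$ lies in $H^1$ and has $B[k]=B[w]=0$. Since $k$ is odd under $\tau$, we have $k\perp Q$, and \eqref{eq:kernel} gives $(-\Delta+1)k=(q-1)SQ^{q-2}k\geq0$ in $H$. By the maximum principle, either $w\equiv0$ or $w$ has no zero in $H$. On the other hand, \eqref{eq:modes} gives
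$$
0=2\langle h,\partial_eQ\rangle=\langle w,\partial_eQ\rangle=2(q-1)S\int_HQ^{q-2}\,w\,\partial_eQ\,dx\,.
$$
As $\partial_eQ\leq0$ and $\partial_eQ\not\equiv0$ in $H$, this excludes the second alternative. Thus $h=h\circ\tau$ for every $e$, and $h$ is radial.

\emph{Step 2. If $h\not\equiv0$, it changes sign exactly once.} Since $S\int Q^{q-1}h\,dx=\langle Q,h\rangle=0$, the function $h$ vanishes at some radius $r_0>0$. Its zeros in $(0,\infty)$ are simple, because it solves a linear second order ordinary differential equation there. Suppose that it has two zeros $0<r_1<r_2$, and let $h_1=\one_{\{|x|<r_1\}}h$ and $h_2=\one_{\{|x|>r_2\}}h$. Then $B[h_j]=B(h,h_j)=0$ and $B(h_1,h_2)=0$. Some non-trivial combination of $h_1$ and $h_2$ is orthogonal to $Q$, and so it is $C^2$ by \eqref{eq:kernel}. But its radial derivative jumps at $r_1$ or at $r_2$. Hence $r_0$ is the only zero of $h$ in $(0,\infty)$, and $h$ changes sign there.

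\emph{Step 3. Conclusion.} We have $\int h\,L(x\cdot\nabla Q)\,dx=0$, so \eqref{eq:modes} gives $\int Qh\,dx=S\int Q^{q-1}h\,dx=0$. If $h\not\equiv0$, then with $r_0$ from Step 2,
$$
\int h\,Q\left(Q^{q-2}-Q(r_0)^{q-2}\right)dx=0\,.
$$
This is impossible, since the integrand does not change sign and is non-zero for large $|x|$.
\end{proof}

\subsection{Proof of Theorem \ref{gns}}

We use the method of \cite{BE}. If the theorem fails, there are $\psi_n\geq0$ with $\|\psi_n\|_q=1$ and
\begin{equation}\label{eq:contra}
0\leq\|\psi_n\|^2-S<\frac{t_n^2}n\,,\qquad\text{where}\quad t_n=\inf_a\|\psi_n-Q_a\|\,.
\end{equation}
Since $0<t_n\leq2\|\psi_n\|$, we have $\|\psi_n\|^2\to S$. By Lemma \ref{compact} and Theorem \ref{opt}, $t_n\to0$ along a subsequence. The function $a\mapsto\|\psi_n-Q_a\|^2$ is $C^1$, because $Q\in H^2$, and it tends to $\|\psi_n\|^2+S$ at infinity. So for large $n$ it attains its infimum, and after translating $\psi_n$ we may assume that it does so at $a=0$. Then
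$$
\psi_n=Q+t_nh_n\,,\qquad\|h_n\|=1\,,\qquad h_n\perp\partial_1Q,\ldots,\partial_dQ\,.
$$
From \eqref{eq:contra} and $\|\psi_n\|^2-S=2t_n\langle Q,h_n\rangle+t_n^2$ we get $\langle Q,h_n\rangle\to0$. From \eqref{eq:contra} and \eqref{eq:taylor} we get $B[h_n]\to0$.

Pass to a subsequence along which $h_n$ converges weakly in $H^1$ to some $h$. Then $\|h\|\leq1$ and $h\perp Q,\partial_1Q,\ldots,\partial_dQ$. Since $Q$ is bounded and vanishes at infinity, Rellich's theorem gives
$$
(q-1)S\int Q^{q-2}h^2\,dx=\lim_{n\to\infty}\left(1-B[h_n]\right)=1\,.
$$
Thus $h\neq0$ and $B[h]\leq0$, contrary to Lemma \ref{nondeg}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{CGNT}

\bibitem[Al]{Al} J. M. Aldaz, \emph{A stability version of H\"older's inequality}. J. Math. Anal. Appl. \textbf{343} (2008), 842--852.

\bibitem[BWW]{BWW} T. Bartsch, T. Weth, M. Willem, \emph{Partial symmetry of least energy nodal solutions to some variational problems}. J. Anal. Math. \textbf{96} (2005), 1--18.

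\bibitem[BE]{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}. J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem[Ca]{Ca} E. A. Carlen, \emph{Duality and stability for functional inequalities}. Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 319--350; arXiv:1609.00936.

\bibitem[CFL]{CFL} E. A. Carlen, R. L. Frank, E. H. Lieb, \emph{Stability estimates for the lowest eigenvalue of a Schr\"odinger operator}. Geom. Funct. Anal. \textbf{24} (2014), 63--84; arXiv:1301.5032.

\bibitem[Caz]{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}. Courant Lecture Notes \textbf{10}, Amer. Math. Soc., 2003.

\bibitem[CGNT]{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}. SIAM J. Math. Anal. \textbf{39} (2007), 1070--1111.

\bibitem[Co]{C} C. V. Coffman, \emph{Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions}. Arch. Rational Mech. Anal. \textbf{46} (1972), 81--95.

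\bibitem[FL]{FL} R. L. Frank, E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}. Acta Math. \textbf{210} (2013), 261--318.

\bibitem[GNN]{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}. In: Mathematical analysis and applications, Part A, Academic Press, 1981, 369--402.

\bibitem[GP]{GP} Q. Guo, Y. Pu, \emph{Nondegeneracy and uniqueness of positive finite-energy solutions of the Lane--Emden system with positive mass}. Preprint (2026), arXiv:2612.27695.

\bibitem[Ke]{Ke} J. B. Keller, \emph{Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation}. J. Math. Phys. \textbf{2} (1961), 262--266.

\bibitem[KM]{KM} F. Kittaneh, Y. Manasrah, \emph{Improved Young and Heinz inequalities for matrices}. J. Math. Anal. Appl. \textbf{361} (2010), 262--269.

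\bibitem[Kw]{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}. Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem[Le]{Le} G. Leng, \emph{A density-distance version of the Carlen--Frank--Lieb stability theorem}. Preprint (2026), arXiv:2606.03749.

\bibitem[LR]{LR} M. Lewin, S. Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}. Calc. Var. Partial Differential Equations \textbf{59} (2020); arXiv:2006.02809.

\bibitem[Li]{Li} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}. Invent. Math. \textbf{74} (1983), 441--448.

\bibitem[LT]{LT} E. H. Lieb, W. E. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}. In: Studies in Mathematical Physics, Princeton Univ. Press, 1976, 269--303.

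\bibitem[Lio]{Lio} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem[Maz]{Maz} S. Mazur, \emph{Une remarque sur l'hom\'eomorphie des champs fonctionnels}. Studia Math. \textbf{1} (1929), 83--85.

\bibitem[Mc]{M} K. McLeod, \emph{Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\R^n$, II}. Trans. Amer. Math. Soc. \textbf{339} (1993), 495--505.

\bibitem[MS]{MS} K. McLeod, J. Serrin, \emph{Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\R^n$}. Arch. Rational Mech. Anal. \textbf{99} (1987), 115--145.

\bibitem[Pa]{P} F. Pacella, \emph{Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities}. J. Funct. Anal. \textbf{192} (2002), 271--282.

\bibitem[SW]{SW} N. Shioji, K. Watanabe, \emph{A generalized Poho\v zaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$}. J. Differential Equations \textbf{255} (2013), 4448--4475.

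\bibitem[We]{W} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}. SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\bibitem[XZZ]{XZZ} J. Xia, C. Zhang, X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}. Preprint (2026), arXiv:2611.05138.

\end{thebibliography}

\end{document}
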